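# The Spin(8) theta correspondence in real E₆: all characters, and the exact failure of Howe duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Loke, Paul and Savin computed the theta lifts of *unitary* representations for the real dual pairs $\mathrm{Spin}(8)\times(T\rtimes\mathbb Z/2)$ in $E_6$. We treat all irreducible representations. We identify every big theta lift, find its reducibility points, and compute its irreducible quotients. Beyond the unitary dual, Howe duality fails in both directions, and we list all the failures.

## 1. Introduction

Let $G\times\widetilde T$ be one of the real dual pairs of [GLPS] in a group $H$ of type $E_6$. Here $G$ is quasi-split and simply connected of type $D_4$, and $\widetilde T=T\rtimes\mathbb Z/2$ with $T$ a two-dimensional torus. Let $V$ be the Harish-Chandra module of the minimal representation of $H$. As in [GLPS], we work throughout with Harish-Chandra modules.

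For an irreducible representation $\rho$ of $\widetilde T$ or of $T$, let $\Theta(\rho)\otimes\rho$ be the maximal $\rho$-isotypic quotient of $V$. Let $\theta(\rho)$ be the maximal semisimple quotient of $\Theta(\rho)$. A character $\chi$ of $T$ with $\chi^2\ne1$ induces an irreducible representation $\rho(\chi)$ of $\widetilde T$, and $\Theta(\rho(\chi))\cong\Theta(\chi)\cong\Theta(\chi^{-1})$. The remaining irreducible representations of $\widetilde T$ are finitely many unitary characters.

### Previous results

The main theorem of [GLPS] states that $\Theta(\rho)$ is irreducible for unitary $\rho$, and gives its Langlands parameter. For non-unitary $\rho$, that paper gives the infinitesimal character and partial information on the types of the maximal compact subgroup. Loke and Savin [LS] later proved that all big theta lifts have finite length for thirteen split dual pairs, including the split pair considered here.

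Savin proved Howe duality for the long-root $\mathrm{SL}_2$ pairs [S1]. For $\mathrm{PGL}_2\times F_4$ he showed that exactly one lift has two irreducible quotients [S2]. To my knowledge, the lifts of non-unitary representations of $\widetilde T$ have not been determined.

### Notation

If $T$ is compact, every $\rho$ is unitary and [GLPS] is complete. Three cases remain. The column $E\to J$ records the embedding used in [GLPS] to define the pair.

| Case | $E\to J$ | $H$ | $G$ | Characters of $T$ |
|---|---|---|---|---|
| A | $\mathbb R^3\to M_3(\mathbb R)$ | $E_{6(6)}$ | $\mathrm{Spin}(4,4)$ | $(\chi_1,\chi_2,\chi_3)$ with $\chi_1\chi_2\chi_3=1$ |
| B | $\mathbb R\times\mathbb C\to M_3(\mathbb R)$ | $E_{6(6)}$ | $\mathrm{Spin}(5,3)$ | $(\chi_1,\chi_{\mathbb C})$ with $\chi_1\chi_{\mathbb C}=1$ on $\mathbb R^\times$ |
| C | $\mathbb R\times\mathbb C\to H_3(\mathbb C)$ | $E_{6(2)}$ | $\mathrm{Spin}(5,3)$ | $(m,\chi_{\mathbb C})$ with $\chi_{\mathbb C}(e^{i\phi})=e^{-im\phi}$ |

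Let $\mathbf x$ be the character $t\mapsto t$ of $\mathbb R^\times$, and put $\mathbb N=\{0,1,2,\dots\}$. Write $(\nu_1,\nu_2,\nu_3)$ for the differential of $\chi$, so that $\sum\nu_i=0$. In cases B and C we write $\chi=\chi_{m,s}$, with $m\in\mathbb Z$ and $s\in\mathbb C$, where

- in B, $\chi_{\mathbb C}(re^{i\phi})=r^{2s}e^{im\phi}$ and $\nu=(-2s,\ s+\frac m2,\ s-\frac m2)$;
- in C, $\chi_{\mathbb C}(re^{i\phi})=r^{2s}e^{-im\phi}$ and $\nu=(m,\ s-\frac m2,\ -s-\frac m2)$.

Write $T=T_c\times A$, with $T_c$ compact and $A$ a vector group. Let $\mathfrak a$ be the complexified Lie algebra of $A$.

Let $K$ be a maximal compact subgroup of $G$, with complexified Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. In A, $K=\mathrm{SU}_2^4/\mu_2$ and its types are written $V(n_1,n_2,n_3,n_4)$. In B and C, $K=(\mathrm{Sp}(2)\times\mathrm{SU}_2)/\mu_2$ and $(x,y;z)$ denotes $V_{(x,y)}\otimes V_z$.

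The simple roots are $\alpha_1=\varepsilon_1-\varepsilon_2$, $\alpha_4=\varepsilon_2-\varepsilon_3$, $\alpha_2=\varepsilon_3-\varepsilon_4$ and $\alpha_3=\varepsilon_3+\varepsilon_4$. The highest root is $\beta=\varepsilon_1+\varepsilon_2$, and $W$ is the Weyl group. By [GLPS, §4], $\Theta(\chi)$ has infinitesimal character
$$\lambda=\beta+\tfrac12(\nu_1\alpha_1+\nu_2\alpha_2+\nu_3\alpha_3).$$

**The module $L(\chi)$.** The Heisenberg parabolic $P_E$ has Levi factor $\mathrm{GL}_2(E)^{\det}$. Let $\pi(\chi)$ be the restriction to this Levi factor of

- $\bigotimes_i\mathrm{Ind}(\chi_i\otimes1)$ in A;
- $\mathrm{Ind}(\chi_1\otimes1)\otimes\mathrm{Ind}(\chi_{\mathbb C}\otimes1)$ in B;
- $D_m\otimes\mathrm{Ind}(\chi_{\mathbb C}\otimes1)$ in C.

All induction is normalized. Here $D_m$ is the discrete series, or limit of discrete series, of lowest weight $|m|+1$. It is twisted by a power of $|\det|$ so that positive scalars act trivially on $\pi(\chi)$. This twist is not written in [GLPS], but it is forced by $\lambda$.

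Put $X(\chi)=\mathrm{Ind}_{P_E}^G(\pi(\chi)\otimes|\det|)$. Let $L(\chi)$ be the direct sum of its *Langlands constituents*, that is, the irreducible subquotients containing a minimal $K$-type of $X(\chi)$.

In A and B, $X(\chi)$ is the principal series of a character $\tilde\chi$ of the maximal torus, with differential $\lambda$. This character is $|\cdot|$ on $\alpha_4^\vee$, and is given by the components of $\chi$ on the other simple coroots.

**The modules $I_P(\chi)$.** In A and B, let $M$ be the Levi subgroup with simple roots $\alpha_4$ and $\beta-\alpha_4$. Its derived group is $\mathrm{SL}_3(\mathbb R)$. Since $\tilde\chi$ is $|\cdot|$ on both of these coroots, $\tilde\chi\,|\beta|^{-1}$ extends to a character $\chi_M$ of $M$.

In C, let $M$ be the stabilizer of two non-orthogonal isotropic lines in $\mathbb R^{5,3}$. Then $M^\circ=\mathrm{SU}(2,2)\times\mathbb R_{>0}$, where $r>0$ acts on the two lines by $r^{\pm1}$. For $m\geq0$, let $\sigma_m$ be the unitary ladder representation with types $V_j\otimes V_{j+m}[2j+m+2]$, $j\in\mathbb N$, as in [GLPS, §6.3]. Put $\chi_M=\mathrm{Ind}_{M^\circ}^M(\sigma_m\otimes r^s)$. The choice between $r$ and $r^{-1}$ is made in (F1) below. For $m<0$, put $\chi_M=(\chi^{-1})_M$.

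For a parabolic $P$ with Levi factor $M$, put $I_P(\chi)=\mathrm{Ind}_P^G\chi_M$. Call $\chi$ *$P$-dominant* if the absolute value of the central character of $\chi_M$ lies in the closed positive chamber of $P$. Every $\chi$ is $P$-dominant for some $P$.

### The result

Call $\chi$ **critical** if

- in A, $\chi_i=\mathbf x^n$ for some $i$ and some integer $n$ with $|n|\ge2$;
- in B, $s\in\frac m2+\mathbb Z$ and $|s|\geq1$;
- in C, $s\in\frac m2+\mathbb Z$ and $|s|\ge\frac{|m|}2+2$.

Call $\chi$ **exceptional** if we are in case A and $\chi^{\pm1}$ is a permutation of $(\mathbf x^2,\mathbf x^{-1},\mathbf x^{-1})$.

**Theorem.** *In each of the cases A, B, C, let $\chi$ be any character of $T$ with $\chi^2\neq1$.*

1. *$V$ is a free $U(\mathfrak a)$-module.*
2. *$\Theta(\chi)\cong I_P(\chi)$ whenever $\chi$ is $P$-dominant.*
3. *$\Theta(\chi)$ is reducible if and only if $\chi$ is critical.*
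4. *$\theta(\chi)\cong L(\chi)$. This module is irreducible unless $\chi$ is exceptional, in which case it is the sum of two inequivalent irreducible modules.*
5. *Let $\rho\not\cong\rho'$ be any irreducible representations of $\widetilde T$. Then $\theta(\rho)$ and $\theta(\rho')$ have a common summand if and only if $\{\rho,\rho'\}=\{\rho(\chi),\rho(\chi')\}$, where*
   - *in A, $\chi_i=|\cdot|^2$ for some $i$, and $\chi'$ is obtained by interchanging the other two components;*
   - *in B, $\chi=\chi_{m,1}$ and $\chi'=\chi_{-m,1}$ with $m$ even.*

   *In C this never happens.*

Together with [GLPS], this determines the correspondence for every irreducible representation of $\widetilde T$. The formula $\Theta(\chi)\cong L(\chi)$ of [GLPS] extends to all non-critical $\chi$ with $\chi^2\ne1$.

Howe duality holds in C. In B only injectivity fails. In A injectivity fails as well, and exactly three representations of $\widetilde T$ have two partners. For example, the trivial representation of $\mathrm{Spin}(4,4)$ has three partners, given by the permutations of $(|\cdot|^2,|\cdot|^2,|\cdot|^{-4})$.

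The idea of finding generators of theta lifts from linear sections of the cone attached to $\operatorname{gr}V$ comes from [LS, S1, S2]. We compute the highest weight vectors in $\operatorname{gr}V$, and then continue the result of [GLPS] algebraically in $\chi$.

## 2. Results used

**(F1) The unitary correspondence** [GLPS, Theorems 3.1, 5.12, 5.17, 6.7]. For unitary $\chi$ with $\chi^2\ne1$, the module $\Theta(\chi)\cong L(\chi)$ is irreducible. If $\chi^2=1\ne\chi$, the two extensions of $\chi$ to $\widetilde T$ lift to the two summands of $L(\chi)$. The trivial representation lifts to $L(1)$. The sign character lifts to an irreducible module with minimal type $V(1,1,1,1)$, $(2,0;0)$ or $(0,0;4)$, in A, B, C respectively.

In C, for unitary $\chi_{m,s}\neq1$ with $m\geq0$, the lift is also induced from $\sigma_m\otimes r^{s'}$ for some $s'$ [GLPS, Proposition 6.2]. The Casimir eigenvalue gives $s'=\pm s$. We choose between $r$ and $r^{-1}$ so that $s'=s$ for infinitely many $s$.

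**(F2) Langlands classification and minimal types** [V, §§4.4, 6.5, 6.6]. Let $X$ be induced from a discrete series of a cuspidal parabolic, with a continuous parameter. This includes the principal series and all $X(\chi)$.

- The minimal $K$-types of $X$ have multiplicity one.
- If the real part of the parameter is weakly dominant, these types generate $X$. The maximal semisimple quotient of $X$ is then the sum of its Langlands constituents.
- Two such modules share a Langlands constituent if and only if their inducing data are conjugate.
- For a principal series of a split group, the number of Langlands constituents is $[W_{\tilde\chi}:W^0_{\tilde\chi}]$. Here $W_{\tilde\chi}$ is the stabilizer of $\tilde\chi$, and $W^0_{\tilde\chi}$ is generated by the reflections $s_\alpha$ with $\tilde\chi\circ\alpha^\vee=1$.

**(F3) Reduction to real infinitesimal character** ([SV]; see [GLPS, Lemma 5.4]). Let $G$ be split, and let $M'$ be the Levi subgroup whose roots are those with $\langle\lambda,\alpha^\vee\rangle\in\mathbb R$. Every irreducible subquotient of the principal series of $M'$ attached to $\tilde\chi$ induces irreducibly to $G$.

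**(F4)** [HL]. The representation of $\mathrm{SL}_4(\mathbb R)$ on functions on $\mathbb R^4\setminus0$ homogeneous of type $\psi|\cdot|^{-2}$ is reducible if and only if $\psi=\mathbf x^n$ with $|n|\geq2$. In that case the polynomials form a proper submodule of it or of its dual.

## 3. Freeness and generators

Let $K_H$ be the maximal compact subgroup of $H$ and $\mathfrak p_H$ its complexified Cartan complement. The $K_H$-types of $V$ form a ladder $V=\bigoplus_{n\ge0}V^{(n)}$. Here $V^{(n)}=V_{n\omega_4}$ for $\mathrm{Sp}(4)$ in A and B, and $V^{(n)}=V_{n+2}\otimes V_{n\omega_3}$ for $\mathrm{SU}_2\times\mathrm{SU}_6$ in C. We use the embeddings of $K$ and $T_c$ given in [GLPS, §§5.3, 5.5, 6.3].

Filter $V$ by $n$ and put $R=\operatorname{gr}V$. The map $\mathfrak p_H\otimes V^{(n)}\to V^{(n+1)}$ is a multiple of the Cartan product. It is nonzero because $V$ is irreducible. After rescaling the graded pieces, $\mathfrak p_H$ therefore acts on $R$ by multiplication in the following models.

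- In A and B, $R$ is the homogeneous coordinate ring of the Lagrangian Grassmannian $\mathrm{LG}(4,8)$.
- In C, $R=\bigoplus_nH^0(\mathbb P^1\times\mathrm{Gr}(3,6),\mathcal O(n+2,n))$.

For a character $\delta$ of $T_c$, write $R[\delta]$ and $V[\delta]$ for the eigenspaces. In B and C we index $\delta$ by $m$. Put $S=U(\mathfrak a)$.

**Proposition 1.** *Every $K$-isotypic component of $R[\delta]$ is a graded free $S$-module of finite rank. The minimal $K$-types of $R[\delta]$ are:*

- *in A, the trivial type if $\delta=1$, and otherwise the two types $V(1,1,0,0)$ and $V(0,0,1,1)$, up to a permutation of the factors;*
- *in B, $(\lceil |m|/2\rceil,\lfloor |m|/2\rfloor;\epsilon)$, where $\epsilon\in\{0,1\}$ and $\epsilon\equiv m\pmod 2$;*
- *in C, $(|m|,0;|m|+2)$.*

*If $\delta\neq1$, these types generate $R[\delta]$ over $\mathrm{Sym}(\mathfrak p\oplus\mathfrak a)$. The module $R[1]$ is generated by $R_0$ and one further irreducible $K$-module, whose highest weight vector $v_1$ satisfies*
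$$\mathfrak a\,v_1\subset\mathrm{Sym}(\mathfrak p\oplus\mathfrak a)R_0.\tag{1}$$

*Proof.* Put $Q=R/(\mathfrak p+\mathfrak a)R$. By the graded Nakayama lemma, generators of $R$ are read off from $Q$. Passing to highest weight vectors, written $R\mapsto R^{\rm hw}$, is an exact functor.

**Case A.** Let $Y=(y_{ij})$ be a generic symmetric $4\times4$ matrix. On the big cell, $R\subset\mathbb C[t,y_{ij}]$ is generated by $t$ times the minors of $Y$, including the empty minor. The maximal unipotent subgroup of $K_{\mathbb C}$ translates the diagonal entries. The space $\mathfrak p$ is spanned by $t$ times the principal minors; compare [HS].

Put $u_1=y_{12}y_{34}$, $u_2=y_{13}y_{24}$, $u_3=y_{14}y_{23}$ and $b_i=u_1-u_i$. Then $b_2,b_3$ are minors, and the $K$-invariants $tb_2,tb_3$ span $\mathfrak a$. We claim that $R^{\rm hw}$ has the basis
$$t^n\mu\,u_1^kb_2^ib_3^j,\qquad n\ \geq\ d:=\deg\mu+2k+i+j,\tag{2}$$
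where $\mu$ runs over the monomials in the off-diagonal entries that are divisible by no $u_l$.

These elements lie in $R^{\rm hw}$. Without the inequality on $n$, they form a basis of the polynomials in $t$ and the off-diagonal entries. Expand a weight vector of $R_n^{\rm hw}$ in this larger basis. Its weight determines $\mu$ and $k+i+j$.

Now add a variable $c$ to every entry of $Y$. This is a rank one perturbation, so every element of $R_n$ has degree at most $n$ in $c$. The product $\mu u_1^kb_2^ib_3^j$ has degree $d$ in $c$. Its leading coefficient is $\ell_2^i\ell_3^j$ for two independent linear forms $\ell_2,\ell_3$. Terms with the same $d$ have the same $k$, so their leading coefficients cannot cancel. Thus every term has $d\leq n$, proving (2).

It follows that $R^{\rm hw}$ is $S$-free on the elements with $i=j=0$, and finitely many of these have any given weight. Also $Q^{\rm hw}$ is generated by the $ty_{ij}$ with $i\neq j$. For $j,k\neq i$, with $j=k$ allowed,
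$$(ty_{ij})(ty_{ik})=(ty_{ii})(ty_{jk})-t\cdot t(y_{ii}y_{jk}-y_{ij}y_{ik})\in\mathfrak pR .$$
Hence $Q^{\rm hw}$ is spanned by $1$, the six $ty_{ij}$, and $v_1=t^2u_1$. The $ty_{ij}$ have the six types obtained by permuting $V(1,1,0,0)$, and $v_1$ has type $V(1,1,1,1)$.

Let $m_I$ denote the principal minors. Then $u_1^2=(m_1m_2-m_{12})(m_3m_4-m_{34})$, and similarly for $u_2^2$ and $u_3^2$. The quartic terms cancel in $u_1^2-u_i^2$, so $t^3(u_1^2-u_i^2)\in\mathfrak p^3$. Now (1) follows from
$$2(tb_i)v_1=t^3(u_1^2-u_i^2)+t(tb_i)^2 .$$

Finally, $T_c$ is the centre of $G$. So $\delta$ fixes the parities of $n_1,\dots,n_4$ up to a simultaneous change. This gives the minimal types.

**Case B.** The graphs of elements $g\in\mathrm{Sp}_4(\mathbb C)=\mathrm{Spin}_5(\mathbb C)$ are dense in $\mathrm{LG}(4,8)$. Let $h\in\mathrm{SO}_5(\mathbb C)$ be the image of $g$, and let $a$ span $\mathfrak a$. By [GLPS, Lemma 5.1],
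$$R_n=a^n\bigoplus_{x\leq n}V_{(x,y)}\otimes V_{(x,y)}\ \subset\ a^n\,\mathbb C[\mathrm{Spin}_5].\tag{3}$$
This proves freeness and finiteness of rank.

The group $K\times T_c$ acts through $\mathrm{Spin}_5$ on the left and $\mathrm{Spin}_3\times\mathrm{Spin}_2$ on the right. The space $\mathfrak p$ is spanned by the first three columns of $ah$. A type of weight $m$ satisfies $x+y\geq|m|$ and $x-y\equiv z\equiv m\pmod 2$. The stated type minimizes each of $x+y$, $x-y$ and $z$.

The algebra of highest weight vectors for the left $\mathrm{Spin}_5$ is generated by $a$ and two right modules in degree one:
$$\mathbb C^5=\mathbb C^3\oplus\mathbb Ce_+\oplus\mathbb Ce_-,\qquad \mathbb C^4=Z_+\oplus Z_- .$$
Here $\mathbb C^3\subset\mathfrak p$, the vector $e_\pm$ has $T_c$-weight $\pm2$, and $Z_\pm$ has $T_c$-weight $\pm1$. Products are Cartan products, so we obtain the following relations in $Q$.

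- The invariant in $\mathrm{Sym}^2\mathbb C^5$ vanishes, so $e_+e_-=0$.
- The copy of $\mathbb C^4$ in $\mathbb C^5\otimes\mathbb C^4$, given by Clifford multiplication, vanishes. So $e_+Z_-=e_-Z_+=0$.
- The space $\mathbb C^4\cdot\mathbb C^4\cong\Lambda^2\mathbb C^5$ consists of combinations of $2\times2$ minors of $ah$. Modulo $\mathfrak pR$, only the minor $v_1\in Z_+Z_-$ in the last two columns survives. So $Z_\pm Z_\pm=0$ and $Z_+Z_-=\mathbb Cv_1$.

It follows that $v_1Z_\pm=v_1e_\pm=0$ in $Q$. Only $e_\pm^k$, $e_\pm^kZ_\pm$ and $v_1$ remain. These give the stated types and the extra type $(2,0;0)$. Complementary minors of $h$ agree up to sign, so $av_1$ is a combination of $3\times3$ minors in the first three columns of $ah$. This is (1).

**Case C.** Write $[ijk]$ for the Plücker coordinates. The indices $1,2,3,4$ have $\mathrm{Sp}(2)$-weights $(1,0),(0,1),(0,-1),(-1,0)$. The indices $5,6$, and the coordinates $\xi_5,\xi_6$ on $\mathbb P^1$, have $\mathrm{SU}_2$-weights $1,-1$. Put $\Omega_k=[14k]+[23k]$.

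Let $\eta_k$ run through $[12k]$, $[13k]$, $[24k]$, $[34k]$ and $[14k]-[23k]$. Then $\mathfrak p$ is spanned by the elements $\xi_5\eta_5$, $\xi_5\eta_6+\xi_6\eta_5$ and $\xi_6\eta_6$. The highest weight vectors in $\mathfrak p_H$ are:

| Vector | $K$-type | $T_c$-weight |
|---|---|---|
| $a=\xi_5\Omega_6-\xi_6\Omega_5$ | $(0,0;0)$ | $0$ |
| $p=\xi_5[125]$ | $(1,1;2)$ | $0$ |
| $e=\xi_5[126]-\xi_6[125]$ | $(1,1;0)$ | $0$ |
| $f=\xi_5\Omega_5$ | $(0,0;2)$ | $0$ |
| $q_+=\xi_5[123]$, $q_-=\xi_5[156]$ | $(1,0;1)$ | $\pm1$ |

Put $v_0=\xi_5^2\in R_0$. We claim that these six vectors are algebraically independent and that
$$R^{\rm hw}=\mathbb C[a,p,e,f,q_+,q_-]\,v_0.\tag{4}$$

Monomials with the same degree and weights differ by a power of $ef/ap$. This nonzero function is not constant: it vanishes at $\xi=(1,0)$ and the 3-plane $\mathbf e_1\wedge(\mathbf e_2+\mathbf e_6)\wedge(\mathbf e_5+\mathbf e_4)$. This proves independence.

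For the spanning statement, put $z'=(z-2-x+y)/2$. By [GLPS, Lemma 6.4 and the proof of Proposition 6.5], the type $(x,y;z)$ occurs in $R_n[m]$ only if $x-y\in|m|+2\mathbb N$ and $z'\in\mathbb N$. Its multiplicity is then the number of integers $r$ with
$$0\le r\le\min(y,z'),\qquad r\leq n-(x-y)-\max(y,z').$$
(The index $t$ used there equals $r+(x-y-|m|)/2$.) The monomials in (4) give the same count, the exponent of $p$ being $\min(y,z')-r$. This proves (4), and with it freeness and the formula for the minimal type.

We use four Plücker relations:
$$\begin{aligned}
{[123][156]}&=[125][136]-[126][135], & [145][235]&=[135][245]-[125][345],\\
[123][145]&=[124][135]-[125][134], & [165][235]&=[135][265]-[125][365].
\end{aligned}\tag{5}$$
Modulo the $\eta_5$ we have $\Omega_5\equiv2[145]\equiv2[235]$. Hence (5) gives $q_+q_-,\ fq_\pm\in\mathfrak p\cdot\mathfrak p_H$ and $f^2\in\mathfrak p^2$. Moreover,
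$$ev_0=(\xi_5[126]+\xi_6[125])\,\xi_5^2-2p\,\xi_5\xi_6\in\mathfrak pR_0 .$$
So $Q^{\rm hw}$ is spanned by the $q_\pm^kv_0$ and by $v_1=fv_0$.

Let $F$ be the lowering operator of $\mathrm{SU}_2$, which replaces the index $5$ by $6$. Then $F(f^2)v_0-2f^2F(v_0)=2av_1$, which proves (1). ∎

Put $\mathcal U=U(\mathfrak g)\otimes S$. Identify the characters $\chi$ extending a fixed $\delta$ with the points of $\mathfrak a^*$. Then $\Theta(\chi)$ is the fibre of the $\mathcal U$-module $V[\delta]$ at $\chi$.

**Corollary 2.** *The $K$-isotypic components of $V[\delta]$ are $S$-free of finite rank. If $\chi\neq1$, then $\Theta(\chi)$ is generated by its minimal $K$-types.*

*Proof.* Homogeneous bases and generators lift from $R$ to $V$, by induction on the filtration. It remains to remove the generator $v_1$ when $\delta=1$.

The quotient $C=V[1]/\mathcal UV^{(0)}$ is generated by a lift $\tilde v_1$ of $v_1$. Its filtration step in degree $\deg v_1$ is the $K$-span of $\tilde v_1$. By (1), $\mathfrak a\tilde v_1$ lies in this step, and hence in $\mathbb C\tilde v_1$. So $\mathfrak a$ acts on all of $C$ by a single linear form.

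An element of $(\widetilde T\setminus T)\cap K_H$ acts on $C$ and negates $\mathfrak a$. Therefore $\mathfrak aC=0$, and the fibre of $C$ at any $\chi\neq1$ vanishes. ∎

This proves part 1 of the Theorem. It also shows that the $K$-multiplicities of $\Theta(\chi)$ depend only on $\delta$.

## 4. The irreducible quotients

By (F1), $\Theta(\chi)$ and $X(\chi)$ have the same minimal types for generic unitary $\chi$, each with multiplicity one. The same is therefore true for all $\chi$.

Let $\tau$ be a minimal type. In both families, $U(\mathfrak g)^K$ acts on the $\tau$-multiplicity line by a character that depends polynomially on $\chi\in\mathfrak a^*$. The two characters agree for generic unitary $\chi$, and hence everywhere. An irreducible module containing $\tau$ is determined by this action [LM]. So *the irreducible subquotients of $\Theta(\chi)$ and of $X(\chi)$ containing $\tau$ are isomorphic.*

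By Corollary 2, for $\chi\ne1$ every irreducible quotient of $\Theta(\chi)$ contains a minimal type. Therefore
$$0\neq\theta(\chi)\subseteq L(\chi).\tag{6}$$

If there is only one minimal type, $L(\chi)$ is irreducible. Otherwise we are in case A with $\delta\ne1$. By triality we may assume $(\chi_i(-1))_i=(1,-1,-1)$. Put $s=-\nu_1/2$ and $u=(\nu_3-\nu_2)/2$, so that
$$\lambda=(1-s,\ 1+s,\ s,\ u).\tag{7}$$

We have $\tilde\chi(\alpha^\vee(-1))=(-1)^{\langle\varepsilon_4,\alpha\rangle}$. The stabilizer of this sign character is
$$W'=\{w\in W:w\varepsilon_4=\pm\varepsilon_4\}.$$
The reflections in the roots on which it is trivial generate the index two subgroup $W(D_3)$ fixing $\varepsilon_4$. The stabilizer of $\lambda$ in $W(D_3)$ is generated by reflections, so it equals $W^0_{\tilde\chi}$.

By (F2), $L(\chi)$ is reducible exactly when some $w$ with $w\varepsilon_4=-\varepsilon_4$ fixes $\lambda$, and it then has two summands. Such a $w$ changes an odd number of signs among the first three coordinates. It therefore exists if and only if
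$$u=0\quad\text{and}\quad s(1-s^2)=0,$$
that is, if and only if $\chi$ is quadratic or exceptional.

With (6), this proves part 4 for non-exceptional $\chi$. For these $\chi$, with $\chi^2\neq1$, the module $\Theta(\chi)$ has a unique maximal submodule, which contains no minimal type. So *each single minimal type generates $\Theta(\chi)$*. The exceptional characters are treated at the end of §5.

In the compact picture, the modules $I_P(\chi)$ with $\delta$ fixed are the fibres of a $\mathcal U$-module $\mathcal I_P$. Its isotypic components are $S$-free of finite rank.

**Lemma 3.** *Suppose that $I_P(\chi)\cong\Theta(\chi)$ for a Zariski dense set of $\chi\in\mathfrak a^*$, and fix a minimal type $\tau$. There is a $\mathcal U$-linear map*
$$\Phi:V[\delta]\to\mathcal I_P\otimes_S\operatorname{Frac}S$$
*that is regular at every $\chi$ for which $\tau$ generates $\Theta(\chi)$. Wherever $\Phi$ is regular, $\Phi(\chi):\Theta(\chi)\to I_P(\chi)$ is nonzero on $\tau$, and it is an isomorphism if it is surjective.*

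*Proof.* Let $v$ and $v'$ be $S$-generators of the highest weight vectors of type $\tau$ in the two families. An element of $\mathcal U$ kills $v$ if and only if it does so in a Zariski dense set of fibres, and the same holds for $v'$. Hence $v$ and $v'$ have the same annihilator, and $v\mapsto v'$ defines a map $\mathcal Uv\to\mathcal I_P$.

Suppose $\tau$ generates $\Theta(\chi)$. Nakayama's lemma, applied to each isotypic component, shows that $\mathcal Uv$ and $V[\delta]$ have the same localization at $\chi$. This defines $\Phi$ and proves its regularity. The last assertion holds because the two families have the same finite $K$-multiplicities. ∎

We will also use the following observation, in which all our $K$-types are self-dual.

$(*)$ *A module is irreducible if it and its contragredient are both generated by the same $K$-type of multiplicity one.*

## 5. The big theta lift in case A

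The roots outside $M$ form six triples $\pm\Delta_i$, where
$$\Delta_i=\{\alpha_i,\ \alpha_i+\alpha_4,\ \alpha_i+\alpha_4-\beta\},\qquad i=1,2,3.$$
On $\Delta_i$, the parameter $\lambda$ takes the values $\nu_i$, $\nu_i+1$ and $\nu_i-1$. The nilradical of $P$ has roots $\bigcup_i\kappa_i\Delta_i$, for signs $\kappa_i$ that are not all equal. Dominance means $\kappa_i\operatorname{Re}\nu_i\geq0$ for all $i$.

The composition factors of $I_P(\chi)$ do not depend on $P$. The roots of $M$ together with $\pm\Delta_i$ define a Levi subgroup with derived group $\mathrm{SL}_4(\mathbb R)$, and $\chi_M\circ\alpha_i^\vee=\chi_i$. Induction in stages, (F3) and (F4) give the following.

- (a) If $\chi$ is critical, $I_P(\chi)$ is reducible.
- (b) If $\chi$ is not critical and at most one $\nu_i$ is real, $I_P(\chi)$ is irreducible.

The character $\chi_M$ is a quotient of the principal series of $M$ attached to $\tilde\chi$. Hence (F2) gives:

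- (c) If $\kappa_i\operatorname{Re}\nu_i\geq1$ for all $i$, then $I_P(\chi)$ is a quotient of a weakly dominant principal series attached to $\tilde\chi$. In particular it is generated by its minimal types.

The $K$-types of $I_P(\chi)$ are those that have the right central character and a vector fixed by the diagonal $\mathrm{SO}_3$ [GLPS, §5.4]. They include the minimal types of $X(\chi)$. By (b) and (F1), $I_P(\chi)\cong L(\chi)\cong\Theta(\chi)$ for generic unitary $\chi$. So Lemma 3 applies.

By §4, the map $\Phi$ is regular outside a finite subset of $\mathfrak a^*=\mathbb C^2$. It is therefore regular everywhere.

If there is a second minimal type, $\Phi$ acts on it by a polynomial. Outside a finite set, the image of $\Phi(\chi)$ is a nonzero quotient of $\Theta(\chi)$, so it maps onto $L(\chi)$, which contains both minimal types. The polynomial thus has finitely many zeros in $\mathbb C^2$, and is a nonzero constant. Hence the image of $\Phi(\chi)$ contains all minimal types, for every $\chi$.

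Fix a $K$-type, and let $Z$ be an irreducible component of the zero set of the determinant of $\Phi$ on that type. Then $Z$ is a complex curve, and $I_P(\chi)$ is reducible at each of its points.

If no $\nu_i$ were constant on $Z$, then $Z$ would contain a point where no $\nu_i$ is real. This contradicts (b). So $Z$ is a line on which some $\nu_i$ is constant. Applying (b) at a point where the other two coordinates are not real, we find that $\chi_i=\mathbf x^n$ on $Z$, with $|n|\geq2$.

If $\kappa_in\geq2$, the line contains a point with $\kappa_j\nu_j\geq1$ for all $j$. There $\Phi(\chi)$ is surjective by (c), a contradiction. We conclude that
$$\Phi(\chi)\text{ is an isomorphism unless }\chi_i=\mathbf x^{\,n}\text{ with }\kappa_in\le-2\text{ for some }i.\tag{8}$$

This proves part 2. With (a), it also proves that $\Theta(\chi)$ is reducible for critical $\chi$.

If $\chi$ is not critical and $\chi^2\ne1$, then $\chi$ is not exceptional. By (8) and §4, both $I_P(\chi)$ and its contragredient $I_P(\chi^{-1})$ are generated by $\tau$. By $(*)$ they are irreducible. This proves part 3.

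Finally, let $\chi$ be exceptional and $P$-dominant. The numbers $\kappa_i\nu_i$ are $1,1,2$, so (c) applies. The kernel of the map from the principal series onto $I_P(\chi)$ contains no minimal type. It therefore maps to zero in the semisimple quotient $L(\chi)$. So $\Theta(\chi)\cong I_P(\chi)$ maps onto $L(\chi)$, and (6) is an equality. The two summands are inequivalent because their minimal types differ. This completes part 4.

## 6. The big theta lift in case B

Let $P$ be the parabolic for which dominance means $\operatorname{Re}s\geq0$. The opposite parabolic is conjugate to $P$ by an element that inverts $\chi_M$, so it suffices to treat $P$. The group $M$ covers $\mathrm{GL}_3^+(\mathbb R)\times\mathrm{SO}_2$, and $\chi_M$ is $\det^s$ times the character of weight $\pm m/2$ of $\mathrm{Spin}(2)$.

Embed $G\cdot\mathrm{Spin}(2)$ in $G'=\mathrm{Spin}(5,5)$. Let $P'$ be the identity component of the stabilizer of an isotropic 5-plane, and put $\mathbf I(s)=\mathrm{Ind}_{P'}^{G'}\det^s$.

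We have $G'/P'=\mathrm{Spin}(5)$. The group $G$ acts transitively on this space, with stabilizer $\mathrm{GL}_3^+(\mathbb R)N_P$, where $N_P$ is the unipotent radical of $P$. For both $P$ and $P'$, the square root of the modular character is $\det^2$. Hence
$$\mathbf I(s)|_G=\bigoplus_mI_P(\chi_{m,s}),$$
and this is the decomposition into $\mathrm{Spin}(2)$-eigenspaces.

The underlying space of $\mathbf I(s)$ is $\mathbb C[\mathrm{Spin}_5]$. Label its Peter–Weyl components by $(k,l)=(\frac{x+y}2,\frac{x-y}2)$. The Casimir operator $\mathcal C$ of $\mathrm{Spin}(5)$ acts on them by $k(k+3)+l(l+1)$.

Each $\xi$ in the noncompact part $\mathbb C^5\otimes\mathbb C^5$ of $\mathfrak g'$ defines a matrix coefficient $h_\xi$ of $h$. By the spectrum generating formula [BÓØ], $\xi$ acts, up to a fixed nonzero scalar, as
$$s\,h_\xi+\tfrac12[\mathcal C,h_\xi].$$
The factor $\frac12$ is fixed by the fact that the constants are invariant at $s=-2$.

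So each component of the action of $\xi$ is a scalar times the corresponding component of multiplication by $h_\xi$. The scalars we need are
$$\begin{array}{c|c|c}
(k,l)\to(k+1,l)&(k,l)\to(k,l+1)&(k,l)\to(k,l)\\ \hline
s+k+2&s+l+1&s
\end{array}\tag{9}$$
All other components lower $x=k+l$. In $I_P(\chi_{m,s})$ we have $k,l\in\frac\epsilon2+\mathbb N$.

**Suppose first that $s=-1-l_0$ with $l_0\in\frac\epsilon2+\mathbb N$.** The components with $l\leq l_0$ cut out a nonzero proper submodule of $I_P(\chi_{m,s})$. By duality, $I_P(\chi)$ is reducible for every critical $\chi$.

**Suppose now that $s\notin-(1+\frac\epsilon2+\mathbb N)$.** Filter $I_P(\chi)$ by $x$. Rescale the component $(k,l)$ by the nonzero number
$$\prod_{j<k}(s+j+2)\prod_{j<l}(s+j+1),\qquad j\in\tfrac\epsilon2+\mathbb N.$$
By (3) and (9), this identifies $\operatorname{gr}I_P(\chi)$ with $(R/aR)[\pm m]$ as a $(\mathrm{Sym}\,\mathfrak p,K)$-module. By Proposition 1, $I_P(\chi)$ is generated by its minimal type if $m\ne0$.

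If $m=0$, it is generated by the constant function $1$ and the functions $D(h)$, where $D\in\mathrm{Sym}^3\mathfrak p$ is a $3\times3$ minor. The symmetrization of $D$ in $U(\mathfrak g)$ sends $1$ into the component $(1,1)$. The only path of length three that reaches this component is
$$(0,0)\to(1,0)\to(1,1)\to(1,1).$$
By (9), the result is a nonzero multiple of $(s+2)(s+1)s\,D(h)$. So $1$ generates $I_P(\chi)$ when $s\neq0$.

Thus $I_P(\chi)$ is generated by its minimal type whenever $\chi\neq1$ is dominant or non-critical. For non-critical $\chi\ne1$ it is irreducible by $(*)$, and hence equals $L(\chi)$. By (F1), Lemma 3 applies. It gives $\Theta(\chi)\cong I_P(\chi)$ for all $\chi\ne1$ that are dominant or non-critical. Parts 2 and 3 follow.

## 7. The big theta lift in case C

We may assume $m\geq0$. Let $\chi=\chi_{m,s}\neq1$, and let $\tau_0=(m,0;m+2)$ be the minimal type. By (4), for a type $\tau=(x,0;z)$ occurring in $V[m]$, the highest weight vectors form a free $S$-module of rank one. Let $v_\tau$ be a generator.

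We show that these types detect every submodule, and then compute when they generate $\Theta(\chi)$.

**Lemma 4.** *Every nonzero submodule $N\subset\Theta(\chi)$ contains a type $(x,0;z)$.*

*Proof.* The space $\operatorname{gr}N\subset R/aR$ is stable under $K$ and $\mathfrak p$. Let $v\in\mathbb C[p,e,f,q_\pm]v_0$ be a nonzero highest weight vector in it, of type $(x,y;z)$. Then $v$ is homogeneous of degree $y$ in $(p,e)$.

Let $F'\in\mathfrak k$ be the root vector that replaces the index $2$ by $3$. It kills $f$, $q_\pm$ and $v_0$. The first relation in (5) says that $pF'(e)-eF'(p)=q_+q_-$. Euler's identity now gives
$$yF'(p)\,v-p\,F'(v)=-q_+q_-\,\partial_ev,\qquad yF'(e^2)\,v-2e^2F'(v)=2e\,q_+q_-\,\partial_pv .$$

We have $p\in\mathfrak p$, and
$$e^2=(\xi_5[126]+\xi_6[125])^2-4p\,\xi_6[126]\in\mathfrak p^2 .$$
So both right-hand sides are highest weight vectors in $\operatorname{gr}N$. Apply the second operation until $p$ no longer occurs, and then the first until $e$ no longer occurs. The result is nonzero and has $y=0$. ∎

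Normalize $a\in\operatorname{Lie}A$ by $d\chi_{m,s}(a)=s$. Let $\langle\ ,\ \rangle$ be the invariant inner product on $V$, so that $a^*=-a$.

**Lemma 5.** *For $\tau=(x,0;z)$ there is a constant $c_\tau>0$ such that, for all polynomials $\varphi$,*
$$\langle\varphi(a)v_\tau,v_\tau\rangle=c_\tau\int_{\mathbb R}\varphi(it)\,\bigl|\Gamma(\tfrac z2+1+it)\bigr|^2\,dt .$$

*Proof.* The centralizer of $T_c$ has derived algebra $\mathfrak{so}(6,4)$, which contains $\mathfrak{so}(5,3)\oplus\mathbb Ra$. The nonzero weights of $T$ on it are $\nu=\pm(0,1,-1)$. So $\operatorname{ad}a$ has eigenvalues $0,\pm1$ there.

Let $\mathfrak l=\mathfrak{so}(1,4)$ be the centralizer of $\mathrm{Sp}(2)$ in $\mathfrak{so}(6,4)$. It contains $a$, and it acts on the $\mathrm{Sp}(2)$-highest weight vectors of weight $(x,0)$ in $V[m]$. By [GLPS, Lemma 6.4], this space is
$$\bigoplus_{j\ge0}V_{j+x+2}\otimes V_j$$
under $\mathrm{SU}_2\times\mathrm{SU}_2$, with the $j$-th summand lying in $V^{(j+x)}$. Realize that summand as the polynomials of bidegree $(j+x+2,j)$ in $(X_1,X_2)$ and $(Y_1,Y_2)$.

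By the Clebsch–Gordan rule, the noncompact part $\mathbb C^2\otimes\mathbb C^2$ of $\mathfrak l$ acts by a raising operator plus a lowering operator, each unique up to a scalar. The raising operators are nonzero, since $R$ lies in a domain. After rescaling, they are multiplication by the $X_iY_k$. On the $j$-th summand, the lowering operators are $b_j$ times the operators obtained by the substitution $X_1\mapsto\partial_{X_2}$, $X_2\mapsto-\partial_{X_1}$, and likewise for $Y$.

On the $j$-th summand, the commutator of the elements attached to $X_1Y_1$ and $X_1Y_2$ is
$$\bigl((j+2)b_{j+1}-jb_j\bigr)X_1\partial_{X_2}.$$
The coefficient must be independent of $j$. This forces $b_j=b$ for all $j\geq1$. Hence $\mathfrak l$ acts by quadratic elements of the Weyl algebra, and
$$a=c(\Delta+b\square),\qquad\Delta=X_1Y_2-X_2Y_1,\qquad\square=\partial_{X_1}\partial_{Y_2}-\partial_{X_2}\partial_{Y_1},$$
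for some constant $c$.

On linear elements of the Weyl algebra, $(\operatorname{ad}a)^2=-c^2b$. The nonzero eigenvalues of $\operatorname{ad}a$ on $\mathfrak l$ are $\pm1$, so $c^2b=-\frac14$.

Up to a scalar, $v_\tau$ is the monomial of total degree $z$ in $X_1,Y_1$. Therefore $\square\Delta^kv_\tau=k(k+z+1)\Delta^{k-1}v_\tau$. The vectors $w_k=(c\Delta)^kv_\tau$ lie in distinct $K_H$-types, so they are orthogonal. They satisfy
$$a\,w_k=w_{k+1}-\tfrac14k(k+z+1)\,w_{k-1}.$$

Thus $w_k=i^kP_k(a/i)v_\tau$, where
$$tP_k=P_{k+1}+\tfrac14k(k+z+1)P_{k-1}.$$
These are the monic Meixner–Pollaczek polynomials, orthogonal for the weight $|\Gamma(\frac z2+1+it)|^2$ [KLS, §9.7]. Both sides of the asserted formula vanish on the $P_k$ with $k\geq1$, so they are proportional. ∎

The ratio of the weights for $\tau$ and $\tau_0$ is $n_\tau(it)$, where
$$n_\tau(s)=\prod_j(j^2-s^2),\qquad j=\tfrac m2+2,\ \tfrac m2+3,\ \dots,\ \tfrac z2 .$$

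For $D\in\mathcal U$, project $Dv_\tau$ orthogonally to $Sv_{\tau_0}$, and project $D^*v_{\tau_0}$ orthogonally to $Sv_\tau$. Write the results as $\psi_D(a)v_{\tau_0}$ and $\phi_D(a)v_\tau$. For every polynomial $\varphi$ we have
$$\langle\varphi(a)Dv_\tau,v_{\tau_0}\rangle=\langle\varphi(a)v_\tau,D^*v_{\tau_0}\rangle .$$
By Lemma 5, this gives the polynomial identity
$$c_{\tau_0}\,\psi_D(s)=c_\tau\,n_\tau(s)\,\overline{\phi_D(-\bar s)}.\tag{10}$$

By Corollary 2, $\tau_0$ generates both $\Theta(\chi_{m,s})$ and $\Theta(\chi_{m,-\bar s})$. The first fact shows that $\tau$ generates $\Theta(\chi_{m,s})$ if and only if $\psi_D(s)\neq0$ for some $D$. The second shows that $\phi_D(-\bar s)\ne0$ for some $D$. Hence, by (10),
$$\tau\text{ generates }\Theta(\chi_{m,s})\iff n_\tau(s)\neq0 .$$

By Lemma 4, $\Theta(\chi)$ is irreducible if and only if this holds for all $\tau=(x,0;z)$ that occur. By (4), $z$ takes every value in $m+2+2\mathbb N$. This proves part 3.

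For part 2, Lemma 3 applies by (F1). It applies to both choices of $P$, since the two induced modules have the same composition factors. If $\chi$ is not critical, $\Phi(\chi)$ is a nonzero map out of an irreducible module. The $K$-multiplicities agree, so it is an isomorphism.

Suppose $\chi$ is critical and $P$-dominant, so that $|s|\geq2$. The representation $\mathrm{Ind}_{M^\circ}^M\sigma_m$ is unitary, and it is irreducible because $I_P$ is irreducible at some parameter. Let $(r_1,r_2)$, with $r_1\geq r_2\geq0$, be the real part of its continuous Langlands parameter.

Its matrix coefficients are bounded, and the half sum of positive restricted roots of $\mathfrak{so}(4,2)$ is $(2,1)$. Hence $r_1\leq2$ [BW, Ch. IV, §5]. So $(|s|,r_1,r_2)$ is weakly dominant for $G$. By induction in stages and (F2), $I_P(\chi)$ is generated by its minimal type. Thus $\Phi(\chi)$ is surjective, and hence an isomorphism. This proves part 2.

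## 8. Coincidences

It remains to prove part 5. By (F1) and Proposition 1, the minimal type of the lift of the sign character is not a minimal type of any $X(\chi)$. The two extensions of a nontrivial quadratic character have different lifts.

So we must decide when $L(\chi)$ and $L(\chi')$ share a summand. By (F2), this happens exactly when the inducing data of $X(\chi)$ and $X(\chi')$ are conjugate.

**Case A.** The central character shows that $\chi$ and $\chi'$ have the same $\delta$.

Suppose first that $\delta\neq1$, normalized as in §4. The condition is $\lambda'\in W'\lambda$. By (7), it implies
$$u'^2=u^2,\qquad s'^2=s^2,\qquad(1-s^2)(su-s'u')=0,$$
where the last equation comes from the product of the four coordinates. So either $(s',u')=\pm(s,u)$, or $s=\pm1$ and $(s',u')=\pm(s,-u)$.

Conversely, if $s=\pm1$, one of the first three coordinates of $\lambda$ vanishes, and $u\mapsto-u$ is realized in $W'$. This is the interchange of $\chi_2$ and $\chi_3$ when $\chi_1=|\cdot|^{\pm2}$. The converse holds equally for $\delta=1$.

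Now suppose $\delta=1$, so the condition is $\lambda'\in W\lambda$. Put $z_i=\nu_i^2-4$. The values of $\lambda$ on the roots are $\pm1,\pm1,\pm2$ and the numbers $\pm\nu_i+j$ with $j\in\{0,\pm1\}$. These determine the multiset $\{\pm\nu_i\}$, and hence the multiset $\{z_i\}$.

The product of the coordinates in (7) is $z_1(z_2-z_3)/16$. By triality, its cyclic permutations are also determined by $W\lambda$. Together with $z_1z_2+z_1z_3+z_2z_3$, they determine each product $z_jz_k$.

If no $z_i$ vanishes, then $z_i=z_1z_2z_3/(z_jz_k)$ gives $z'=z$. If exactly one vanishes, the products show that the same coordinate of $z'$ vanishes. If two vanish, $z$ and $z'$ again have a common vanishing coordinate. So either $z'=z$, or $z'$ arises from $z$ by a transposition fixing a vanishing coordinate.

Finally, $z$ determines $\nu$ up to sign, because $2\nu_j\nu_k=\nu_i^2-\nu_j^2-\nu_k^2$. This gives the stated list.

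**Cases B and C.** The minimal type determines $|m|$, and the Casimir eigenvalue then determines $s^2$. It therefore suffices to compare $\chi_{m,s}$ with $\chi_{-m,s}$ when $ms\neq0$.

In B, the parameter $\lambda$ is given by (7) with $u=-m/2$, and the real Weyl group is $W'$. The product of the coordinates forces $s=\pm1$. Inverting both characters if necessary, take $s=-1$. The two differentials are $(2,0,-1,\mp m/2)$. The only element $w\in W'$ relating them negates $\varepsilon_2$ and $\varepsilon_4$.

The component group of the torus is generated by $\alpha_1^\vee(-1)$ and $\alpha_4^\vee(-1)$. Both inducing characters take the values $(-1)^m$ and $1$ on these elements. Since $w\alpha_1=\beta$ and $w\alpha_4=\alpha_1+\alpha_4-\beta$, the conjugate by $w$ takes the values $1$ and $(-1)^m$. So the data are conjugate exactly when $m$ is even.

In C with $m\neq0$, complex conjugation on the relevant Cartan subgroup fixes $\beta$, negates $\alpha_1$, and interchanges $\alpha_2$ and $\alpha_3$. The only real roots are $\pm\beta$. The real Weyl group thus stabilizes $\pm\beta$ and commutes with conjugation, so it lies in $\langle s_\beta,\ s_{\alpha_1},\ s_{\alpha_2}s_{\alpha_3}\rangle$. This group sends $\chi_{\mathbb C}$ only to $\chi_{\mathbb C}^{\pm1}$. Hence there are no coincidences.

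This completes the proof of the Theorem. ∎

## References

[BÓØ] T. Branson, G. Ólafsson, B. Ørsted, *Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup*, J. Funct. Anal. 135 (1996).

[BW] A. Borel, N. Wallach, *Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups*, 2nd ed., AMS, 2000.

[GLPS] W. T. Gan, H. Y. Loke, A. Paul, G. Savin, *A family of Spin(8) dual pairs: the case of real groups*, arXiv:2302.02492. Numbering refers to the arXiv version.

[HL] R. Howe, S. T. Lee, *Degenerate principal series representations of $\mathrm{GL}_n(\mathbb C)$ and $\mathrm{GL}_n(\mathbb R)$*, J. Funct. Anal. 166 (1999).

[HS] O. Holtz, B. Sturmfels, *Hyperdeterminantal relations among symmetric principal minors*, arXiv:math/0604374.

[KLS] R. Koekoek, P. Lesky, R. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

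[LM] J. Lepowsky, G. McCollum, *On the determination of irreducible modules by restriction to a subalgebra*, Trans. Amer. Math. Soc. 176 (1973).

[LS] H. Y. Loke, G. Savin, *A finiteness result for split exceptional dual pairs*, arXiv:2610.38222.

[S1] G. Savin, *Long-root $\mathrm{SL}_2$ dual pairs in split exceptional groups: Compact types, cone geometry, and theta correspondence*, arXiv:2611.08716.

[S2] G. Savin, *The split exceptional theta correspondence for $\mathrm{PGL}_2\times F_4$*, arXiv:2611.36739.

[SV] B. Speh, D. Vogan, *Reducibility of generalized principal series representations*, Acta Math. 145 (1980).

[V] D. Vogan, *Representations of Real Reductive Lie Groups*, Birkhäuser, 1981.
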